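\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\per}{per}

\title{On local times of Gibbs fields at all temperatures and mixtures of i.i.d.\ sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\footnotesize
We study the field of local times, or unordered sample, of $n$ interacting random variables on a general state space. For Gibbs measures with bounded summable interactions, at any temperature, we prove a de Finetti theorem for the whole sample: there is a mixture of i.i.d.\ sequences under which every order-free event has the same probability, up to a bounded factor and a bounded power. The bounds depend neither on $n$ nor on the state space. For Markov fields of bounded degree, upper bounds valid for all i.i.d.\ sequences transfer with any exponent below one, and exponent one is impossible. We also prove, for reversible chains, a conjecture of de Bernardini, Gallesco and Popov on local times under a mixing time assumption, and show that such an assumption does not suffice without reversibility.
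\end{abstract}

\section{Introduction}

This paper asks how much of the dependence among random variables $X_1,\dots,X_n$ remains visible once their order is forgotten. What is left is the field of \emph{local times}
\[
L_n^X(y)=\sum_{u=1}^n\ind_{\{X_u=y\}},\qquad y\in\Sigma .
\]
De Bernardini, Gallesco and Popov~\cite{BGP} considered a Markov chain whose transition density, relative to its invariant law, is within $\eps$ of~$1$. Under H\"older and covering assumptions, they proved that the total variation distance between $L_n^X$ and the local times of an i.i.d.\ sequence is at most $\eps$ times an entropy factor, uniformly in~$n$. They also proved that this distance stays away from~$1$ when $\eps<1$, and conjectured that the last condition can be replaced by one on the mixing time.

One might think that weak dependence is the reason for such results. The following example suggests otherwise. Let $\Sigma=\{-1,1\}$, let $S=\sum_u x_u$, and let $X$ have law proportional to $\exp(bS^2/2n)$. This is the Curie--Weiss model, and its local times are determined by~$S$. For $b<1$, the variable $S/\sqrt n$ is asymptotically Normal with variance $1/(1-b)$. For $b=1$, it is $S/n^{3/4}$ that has a continuous limit law~\cite{EN}, so no i.i.d.\ sequence is close to $X$. However, large fluctuations can be imitated by choosing the bias of an i.i.d.\ sequence at random. For $b<0$ even a random bias fails, since the variance is too small. But then the event $\{|S|>t\sqrt n\}$ has probability roughly $e^{-(1+|b|)t^2/2}$, which is a bounded \emph{power} of its probability for fair signs.

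Our main result is that these are the only two effects, for every Gibbs measure with bounded summable interactions. Given a suitable random density $\rho$, each event concerning the local times has the same probability as for an i.i.d.\ sample from $\rho$, up to a bounded factor and a bounded power. No decay of correlations is assumed, so critical and low-temperature systems are included. The state space is arbitrary, so the events may concern multiplicities, spacings, covering, matching costs, or any other fine feature of the sample. Since the comparison is multiplicative, it also applies to rare events.

Let us compare this with earlier work.
\begin{itemize}
\item The finite de Finetti theorem of Diaconis and Freedman~\cite{DF} approximates $k$ out of $n$ exchangeable variables by a mixture of i.i.d.\ sequences. It needs $k=o(\sqrt n)$ in general and $k=o(n)$ for a fixed finite~$\Sigma$; see~\cite{GJK} for entropy versions. Here $k=n$.
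\item De Finetti reductions~\cite{CKR,AR} treat $k=n$ for arbitrary laws, at the price of a factor of order $n^{|\Sigma|-1}$ in the classical case. For Markov fields we replace this factor by a constant, with an arbitrarily small loss in the exponent.
\item Han and Niles-Weed~\cite{HNW} bound, uniformly in $n$, the $\chi^2$ divergence between a shuffled sample of \emph{independent} variables and an i.i.d.\ sample. By convexity this gives a de Finetti theorem for conditionally independent variables, which is the closest result to ours that we know. Independent pairs are studied in~\cite{JWX}. Walks on expanders are studied in~\cite{GV,JMR}, with bounds that grow with the number of labels.
\item For a single integer-valued sum of spins, the central limit theorem implies the local limit theorem at any temperature~\cite{DT,PS}. We treat all local times at once and assume no limit theorem.
\end{itemize}

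The proof has two parts. An identity obtained by moving a value from one site to another controls the conditional law of one point of the shuffled sample; this settles the weakly dependent case. In general, we condition on the state from which $X$ was produced by one sweep of a block Gibbs sampler. Given that state, $X$ consists of boundedly many weakly dependent layers, whatever the temperature, and we replace them by i.i.d.\ samples one at a time.

\section{Notations and results}

Let $(\Sigma,\Pi)$ be a standard Borel probability space and $V=\{1,\dots,n\}$. Densities and the norm $\|\cdot\|$ refer to $\Pi$ and $L^2(\Pi)$, unless stated otherwise. For a function $F$ on $\Sigma^n$ with values in a separable Hilbert space, let $\delta_u(F)$ be the supremum of $\|F(x)-F(x')\|$ over $x,x'$ that differ only at site $u$, and let $\Lip F=\max_u\delta_u(F)$.

Suppose that $X=(X_u)_{u\in V}$ has law $\mu=e^H\Pi^{\otimes n}$, with $H$ bounded and measurable. Put $J_{uu}=0$ and, for $u\ne v$,
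\[
J_{uv}=\sup\big|H(x^{y,z})-H(x^{y',z})-H(x^{y,z'})+H(x^{y',z'})\big|,
\]
where $x^{y,z}$ is $x$ with $(x_u,x_v)$ replaced by $(y,z)$. Up to normalization, these are the logarithmic influences of~\cite{DDDJ}.

\begin{assump}\label{A1}
For some $\alpha>0$ and $\beta\ge0$, every $u\in V$ satisfies
\[
\delta_u(H)\le\alpha\qquad\text{and}\qquad\sum_vJ_{uv}\le\beta .
\]
\end{assump}

Neither parameter has to be small. If $H$ is a sum of potentials $\Phi_A$, $A\subset V$, with $\sum_{A\ni u}|A|\,\|\Phi_A\|_\infty\le b$ for all $u$, we may take $\alpha=2b$ and $\beta=4b$. This covers the Ising, Potts and $O(N)$ models on graphs of bounded degree, their summable long-range versions and their mean-field versions. An infinite-volume Gibbs state restricted to a finite set is a mixture of such measures.

Events concerning $L_n^X$ are identified with measurable permutation-invariant subsets of $\Sigma^n$. We write $L_n^\rho$ for the local times of $n$ i.i.d.\ variables with density $\rho$, and $\D_\alpha$ for the set of densities with values in $[e^{-\alpha},e^\alpha]$.

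For probability measures $P,Q$, let $\dd(P,Q)$ be the infimum of all $D\ge0$ such that, for every event $A$,
\[
e^{-D}\ln\frac e{Q(A)}\le\ln\frac e{P(A)}\le e^{D}\ln\frac e{Q(A)} .
\]
Equivalently, $P(A)\le\varphi(Q(A))$ and $Q(A)\le\varphi(P(A))$ with $\varphi(t)=e(t/e)^{\exp(-D)}$. This is a metric with values in $[0,\infty]$, and we apply it to random elements through their laws. It dominates the total variation distance, because $|\frac d{dt}\ln\ln(e/t)|\ge1$ on $(0,1]$. A bound $\dd\le D$, however large, keeps the total variation distance below $1-c(D)$ for some $c(D)>0$. It also bounds both relative entropies by $e^{D+1}$, as one sees by taking $A=\{dP/dQ>e^s\}$ and integrating in $s$.

Our main result is the following. Throughout, $K$ denotes a universal constant.

\begin{thm}\label{T1}
Under Assumption~\ref{A1}, there are probability measures $\mu^z$ on $\Sigma^n$ and densities $\rho^z\in\D_\alpha$, measurable in $z\in\Sigma^n$, such that $\mu=\int\mu^z\mu(dz)$ and, for every $z$ and $X^z$ with law $\mu^z$,
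\[
\dd\big(L_n^{X^z},L_n^{\rho^z}\big)\le K(\alpha+\beta)e^{K\alpha}(1+\beta)^{K\beta}.
\]
The same bound holds for $\dd(L_n^X,L_n^Y)$, where $Y$ has law $\int(\rho^z\Pi)^{\otimes n}\mu(dz)$.
\end{thm}

The powers cannot be avoided. In the Curie--Weiss example one can take $\alpha=2|b|$ and $\beta=4|b|$. For any sequence of mixtures of i.i.d.\ signs, the lower limit of $\IP[|S|>t\sqrt n]$ is at least $\IP[|N|>t]$, with $N$ standard Normal. Letting $t\to\infty$, we get $\liminf_n\dd(L_n^X,L_n^Y)\ge\ln(1+|b|)$ for $b<0$, whatever the mixtures. So the bound has the right order for small interactions and must diverge for large ones. We do not claim that its rate of growth is optimal.

If only an upper bound is wanted, and the interaction is local, almost no power is lost.

\begin{thm}\label{T2}
Suppose that for each $u$ we have $\delta_u(H)\le\alpha$, and $J_{uv}\ne0$ for at most $\Delta$ sites~$v$. For every $\theta\in(0,1)$ there is $C=C(\alpha,\Delta,\theta)$ such that, for every event~$A$,
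\[
\IP[L_n^X\in A]\le C\sup_{\rho\in\D_\alpha}\IP[L_n^\rho\in A]^\theta .
\]
For $\theta=1$ there is no such constant, even when $\alpha=\ln3$ and $\Delta=1$.
\end{thm}

For instance, an order-free test of the i.i.d.\ hypothesis with level $\eps$ rejects any such field with probability at most $C\eps^\theta$. We do not know whether Theorem~\ref{T2} holds under Assumption~\ref{A1} alone.

For weakly dependent variables no mixture is needed.

\begin{thm}\label{T3}
\emph{(i)} Let Assumption~\ref{A1} hold with $\beta<4$, and let $\bar\rho$ be the average of the densities of $X_1,\dots,X_n$. Then
\[
\dd(L_n^X,L_n^{\bar\rho})\le Ke^{K\alpha}(\alpha+\beta)(4-\beta)^{-2}.
\]
\emph{(ii)} Let $X$ be a Markov chain with invariant law $\Pi$, whose initial and transition densities are within $\eps<1$ of $1$. Then $\dd(L_n^X,L_n^1)\le K\eps(1-\eps)^{-K}$.
\end{thm}

The critical Curie--Weiss model shows that the threshold $4$ is sharp. Part~(ii) contains both theorems of~\cite{BGP}, in a stronger metric and without their regularity assumptions.

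The results so far exclude forbidden transitions. The conjecture of~\cite{BGP} concerns chains that may have them, and for it we use the next assumption.

\begin{assump}\label{A2}
$X$ is a Markov chain, reversible with respect to $\Pi$, whose initial density and (symmetric) transition density $p$ are bounded by $M$. On the centred functions of $L^2(\Pi)$, its transition operator has norm at most $1-\gamma$, where $\gamma\in(0,1]$.
\end{assump}

The H\"older assumption of~\cite{BGP} makes $p$ bounded, and a reversible chain with mixing time $t_{\rm mix}$ allows $1-\gamma=2^{-1/t_{\rm mix}}$.

\begin{thm}\label{T4}
Under Assumption~\ref{A2}, there are positive $C,c$, depending only on $M$ and $\gamma$, such that for all $n$ and all events $A$,
\[
\IP[L_n^X\in A]\le C\,\IP[L_n^1\in A]^c .
\]
In particular, the total variation distance between $L_n^X$ and $L_n^1$ is at most $1-c'$, with $c'=c'(M,\gamma)>0$.
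\end{thm}

Reversibility cannot be dropped. Consider the chain on $\{1,2,3\}$ which moves from $1$ to $2$, and from $2$ or $3$ to a uniform point of $\{1,3\}$. It is irreducible and aperiodic, but $|L_n^X(1)-L_n^X(2)|\le1$, so the total variation distance tends to~$1$.

Section~\ref{S3} constructs the measures $\mu^z$. Section~\ref{S4} compares i.i.d.\ samples with random and with fixed densities, and Section~\ref{S5} treats the weakly dependent case. The theorems are proved in Sections~\ref{S6}--\ref{S8}.

The values of $K$, $C$ and $c$ may change from line to line. The last two depend only on the parameters named in the statement being proved.

\section{Constructions using resampling}\label{S3}

Let Assumption~\ref{A1} hold. Write $q_u(y\mid x)$ for the conditional density of $X_u$ given that the other coordinates are those of $x$. We regard $q_u$ as a map from $\Sigma^n$ to $\D_\alpha\subset L^2(\Pi)$. If $x,x'$ differ only at $v$, then $\ln q_u(\cdot\mid x)-\ln q_u(\cdot\mid x')$ has oscillation at most $J_{uv}$. It is neither everywhere positive nor everywhere negative, so
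\begin{equation}\label{qlip}
\big|\ln q_u(y\mid x)-\ln q_u(y\mid x')\big|\le J_{uv},\qquad\delta_v(q_u)\le e^\alpha J_{uv}.
\end{equation}

\subsection{Resampling a set of sites}

For $S\subset V$, let $\K_S$ be the Markov kernel that resamples the coordinates in $S$ from their conditional law under $\mu$. We need a standard form of Dobrushin's estimate (see~\cite[Chapter~8]{Geo}), and include its short proof.

\begin{lem}\label{Ldob}
Suppose that $\sum_{v\in S}J_{uv}\le b<4$ for all $u\in S$. Then every bounded Hilbert-valued $F$ satisfies
\[
\Lip(\K_SF)\le\Big(1+\frac\beta{4-b}\Big)\Lip F .
\]
\end{lem}

\begin{proof}
We may assume $S\ne\emptyset$ and, by duality, that $F$ is real. We have $\delta_u(\K_{\{u\}}F)=0$ and, for $v\ne u$,
\[
\delta_v(\K_{\{u\}}F)\le\delta_v(F)+\tfrac14J_{uv}\delta_u(F).
\]
To see this, interpolate geometrically between the two conditional densities. The derivative of the mean of $F$ is a covariance of two functions with oscillations at most $\delta_u(F)$ and $J_{uv}$, hence at most a quarter of their product.

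Let $P=|S|^{-1}\sum_{u\in S}\K_{\{u\}}$ and $m(F)=\max_{u\in S}\delta_u(F)$. Averaging over $u$ gives
\[
m(PF)\le\Big(1-\frac{4-b}{4|S|}\Big)m(F),\qquad
\delta_w(PF)\le\delta_w(F)+\frac\beta{4|S|}m(F)\quad(w\notin S).
\]
Since $\K_SP=\K_S$, the first inequality shows that $P^tF\to\K_SF$ uniformly. Summing the second one along the iterates proves the lemma.
\end{proof}

For a Hilbert-valued random variable $Z$, put $\|Z\|_\psi=\inf\{t>0:\IE e^{\|Z\|^2/t^2}\le2\}$. This is a norm, and conditional expectations do not increase it. Pinelis~\cite[Theorem~3.5]{Pin} proved that a Hilbert-valued martingale started at $0$, with increments of norm at most $b$, satisfies $\IP[\|M_n\|\ge t]\le2e^{-t^2/2nb^2}$. Integrating, we get
\begin{equation}\label{azuma}
\|M_n\|_\psi\le b\sqrt{6n}.
\end{equation}
Suppose now that, for some $\kappa\ge1$,
\begin{equation}\label{kappa}
\delta_k\big(\K_{\{k+1,\dots,n\}}F\big)\le\kappa\Lip F\quad\text{for all $k$ and all bounded $F$}.
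\end{equation}
Revealing the coordinates one by one, as in~\cite{Kul}, we obtain from~\eqref{azuma} that
\begin{equation}\label{conc}
\|F(X)-\IE F(X)\|_\psi\le\kappa\sqrt{6n}\,\Lip F .
\end{equation}
By Lemma~\ref{Ldob}, condition~\eqref{kappa} holds with $\kappa=4/(4-\beta)$ when $\beta<4$.

\subsection{The sweep}\label{Ssweep}

Fix a partition $V_1,\dots,V_r$ of $V$. Starting from $z\in\Sigma^n$, resample $V_1$, then $V_2$, and so on. Let
\[
\mu^z=(\K_{V_1}\cdots\K_{V_r})(z,\cdot)
\]
be the law of the result. Each kernel preserves $\mu$, so $\mu=\int\mu^z\mu(dz)$.

Decomposing a measure by conditioning on a noisy observation is a familiar device, see e.g.~\cite{Eld}. The sweep has two features that we need. It redraws every coordinate from a density in $\D_\alpha$, and it passes information along through only $r$ rounds.

\section{Distance between binomial point processes}\label{S4}

We shall often use the following \emph{conditioning principle}. Suppose that two conditional laws, given the same random element $W$, satisfy $P(A\mid W)\le\varphi(Q(A\mid W))$ for all events $A$, with $\varphi$ concave. By Jensen's inequality, the joint laws with $W$ then satisfy the same inequality. In particular, a conditional bound on $\dd$ for the local times of part of a sample, given the rest, is also a bound for the local times of the whole sample.

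\begin{lem}\label{Lholder}
Let $P$ and $Q$ be equivalent, $f=dP/dQ$ and $\theta>0$. If $\ln\int f^{1+\theta}dQ\le1$ and $\ln\int f^{-\theta}dQ\le\theta(e^{1/\theta}-1)$, then $\dd(P,Q)\le1/\theta$.
\end{lem}

\begin{proof}
Put $\eta=1/\theta$. H\"older's inequality gives $P(A)^{1+\eta}\le e^\eta Q(A)$ and $Q(A)^{1+\eta}\le\exp(e^\eta-1)P(A)$. Take logarithms and use $1+\eta\le e^\eta$.
\end{proof}

For $\rho,\rho'\in\D_\alpha$ and $r\notin(0,1)$, Taylor's formula yields
\begin{equation}\label{taylor}
\int(\rho/\rho')^r\rho'\,d\Pi\le\exp\Big(\tfrac12r(r-1)e^{(2|r-2|+1)\alpha}\|\rho-\rho'\|^2\Big).
\end{equation}
In the next two lemmas, $W$ is a random element and $\rho_W\in\D_\alpha$ is a function of it. We denote by $P$ the joint law of $W$ and of $m$ points that are conditionally i.i.d.\ with density $\rho_W$. The aim is to make the points independent of $W$.

\begin{lem}\label{Lfreeze}
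Let $\bar\rho=\IE\rho_W$ and suppose that $\|\rho_W-\bar\rho\|_\psi\le\tau/\sqrt m$. Let $Q$ be the product of the law of $W$ and $(\bar\rho\Pi)^{\otimes m}$. Then $\dd(P,Q)\le1+e^{7\alpha}\tau^2$.
\end{lem}

\begin{proof}
Take $\theta=(1+e^{7\alpha}\tau^2)^{-1}$. For $r\in\{-\theta,1+\theta\}$, inequality~\eqref{taylor} gives
\[
\int(dP/dQ)^rdQ\le\IE\exp\big(\theta e^{7\alpha}m\|\rho_W-\bar\rho\|^2\big)\le2 ,
\]
and Lemma~\ref{Lholder} applies.
\end{proof}

To get an exponent close to $1$, we absorb the few directions of large fluctuation into a mixture. We use Talagrand's inequality (\cite{Tal}; see~\cite[Corollary~7.8]{Led}). Let $S$ be a sum of independent centred Hilbert-valued variables of norm at most $b$, and let $\sigma^2=\sup_{\|\phi\|\le1}\IE\langle S,\phi\rangle^2$. Then
\begin{equation}\label{tal}
\IP\big[\|S\|\ge\IE\|S\|+t\big]\le K\exp\Big(-\frac t{Kb}\ln\Big(1+\frac{bt}{\sigma^2+b\,\IE\|S\|}\Big)\Big).
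\end{equation}

\begin{lem}\label{Lfreeze2}
Suppose that $\rho_W=\frac1m\sum_{v=1}^mp_v$, where the random densities $p_v\in\D_\alpha$ can be split into $D$ families, each consisting of independent elements. Let $\theta\in(0,1)$. Then there is a mixture of the laws $(\rho\Pi)^{\otimes m}$, $\rho\in\D_\alpha$, whose product $Q$ with the law of $W$ satisfies
\[
P(A)\le C(\alpha,D,\theta)\,Q(A)^\theta\quad\text{for all }A .
\]
\end{lem}

\begin{proof}
Let $b=e^\alpha$ and $\bar\rho=\IE\rho_W$, and let $\eta>0$ be chosen below. The average of the covariance operators of the $p_v$ has trace at most $b^2$. So its eigenvectors with eigenvalue above $\eta$ span a space $E$ of dimension $d\le b^2/\eta$, which we identify isometrically with $\mathbb R^d$. For $k\in\mathbb Z^d$, let $\rho_k$ be the point of the closed convex set $\D_\alpha$ nearest to $\bar\rho+k/\sqrt m$. Our mixture gives $\rho_k$ a weight $c_k$ proportional to $e^{-|k|}$.

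Let $k(W)$ be a lattice point nearest to the projection of $\sqrt m(\rho_W-\bar\rho)$ on $E$. Let $S$ be the projection of $\sum_v(p_v-\IE p_v)$ on $E^\perp$. Projecting on $\D_\alpha$ does not increase distances, so $m\|\rho_W-\rho_{k(W)}\|^2\le d+\|S\|^2/m$. Put $r=1/(1-\theta)$. Bounding the mixture from below by its term $k(W)$ and using~\eqref{taylor}, we get
\begin{equation}\label{mom}
\int(dP/dQ)^rdQ\le\IE\Big[c_{k(W)}^{1-r}\exp\big(C_1d+C_1\|S\|^2/m\big)\Big],
\end{equation}
where $C_1$ depends only on $\alpha$ and $\theta$. By~\eqref{azuma}, applied to each family, $\|k(W)\|_\psi\le\sqrt{2d}+Db\sqrt6$. Hence $\IE c_{k(W)}^{2-2r}$ is bounded in terms of $\alpha,D,\theta,\eta$.

Write $S=S_1+\dots+S_D$ according to the families. Each $S_i$ has $\sigma^2\le\eta m$, $\IE\|S_i\|\le b\sqrt m$ and $\|S_i\|\le bm$. If $m\ge b^4/\eta^2$ and $t\le bm$, then~\eqref{tal} and the concavity of the logarithm give
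\[
\IP\big[\|S_i\|\ge b\sqrt m+t\big]\le K\exp\Big(-\frac{t^2}{Kb^2m}\ln\Big(1+\frac{b^2}{2\eta}\Big)\Big).
\]
For $\eta=\eta(\alpha,D,\theta)$ small enough, this bounds $\IE\exp(2C_1D^2\|S_i\|^2/m)$ by a constant. For $m<b^4/\eta^2$ such a bound follows from $\|S_i\|\le bm$. By convexity, $\IE\exp(2C_1\|S\|^2/m)\le C$. The Cauchy--Schwarz inequality now bounds~\eqref{mom}, and H\"older's inequality finishes the proof.
\end{proof}

\section{Controlling the likelihood ratio}\label{S5}

The main result of this section is the following.

\begin{prop}\label{Pweak}
Let Assumption~\ref{A1} and~\eqref{kappa} hold, and let $\bar\rho$ be the average of the densities of $X_1,\dots,X_n$. Then
\[
\dd(L_n^X,L_n^{\bar\rho})\le Ke^{K\alpha}\kappa^2(\alpha+\beta)(1+\beta).
\]
\end{prop}

We first reduce it to an estimate for a single point of the shuffled sample. We write $x_{-u}$ for $x$ with coordinate $u$ deleted.

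\subsection{From one point to the whole sample}

The next lemma is a variant of the Herbst argument (compare~\cite{AMS}). Here the integrability hypothesis is under the law being studied, not under the reference law.

\begin{lem}\label{Lherbst}
Let $\tilde X$ have a bounded symmetric density $f$ with respect to $\Pi^{\otimes n}$, and let $h$ be the conditional density of $\tilde X_1$ given $\tilde X_{-1}$. Suppose that
\[
h\le e^\alpha\qquad\text{and}\qquad\IE\exp\big(n\|h-1\|^2/\tau^2\big)\le e^a .
\]
Put $B=e^{4+6\alpha}\tau^2$, and let $0<\theta\le1/\alpha$ satisfy $2B\theta(1+\theta)\le1$. Then
\[
\ln\int f^{1+\theta}d\Pi^{\otimes n}\le2aB\theta(1+\theta).
\]
If in addition $h\ge e^{-\alpha}$ and $\inf f>0$, then
\[
\ln\int f^{-\theta}d\Pi^{\otimes n}\le a\theta\big(e^{2B(1+\theta)}-1\big).
\]
\end{lem}

\begin{proof}
Let $r$ range over $[1,1+\theta]$, or over $[-\theta,1+\theta]$ under the additional hypothesis. Write $\int f^rd\Pi^{\otimes n}=e^{rg(r)}$. The function $g$ is smooth and $g(1)=0$. Let $\nu_r$ be the probability measure proportional to $f^r\Pi^{\otimes n}$. Differentiation gives the relative entropies
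\[
D(\nu_r\|\Pi^{\otimes n})=r^2g'(r),\qquad D(\nu_r\|\nu_1)=r(r-1)g'(r)-g(r).
\]
In particular $g'\ge0$.

Let $h_u=h_u(\cdot\mid x_{-u})$ be the conditional density of coordinate $u$ under $\nu_1$, and put $\Gamma=\sum_u\|h_u-1\|^2$. By symmetry and convexity, $\int e^{\Gamma/\tau^2}d\nu_1\le e^a$. The entropy $\Ent(\phi)=\int\phi\ln(\phi/\!\int\!\phi\,d\Pi)\,d\Pi$ is at most $\Var_\Pi\phi/\int\phi\,d\Pi$. Hence, by the bounds on $h_u$,
\[
\frac{\Ent(h_u^r)}{\int h_u^rd\Pi}\le\frac{\|h_u^r-1\|^2}{(\int h_u^rd\Pi)^2}\le r^2e^{(4|r|+2)\alpha}\|h_u-1\|^2\le r^2e^{4+6\alpha}\|h_u-1\|^2 .
\]
For $r\ge1$ this uses only the upper bound on $h_u$, since then $\int h_u^rd\Pi\ge1$.

The left side is the relative entropy, with respect to $\Pi$, of the conditional law of coordinate $u$ under $\nu_r$. Tensorization of entropy and the variational formula for relative entropy~\cite[Section~5.1]{Led} therefore give
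\[
r^2g'(r)\le r^2B\int\frac\Gamma{\tau^2}\,d\nu_r\le r^2B\big(D(\nu_r\|\nu_1)+a\big).
\]
Since $Br(r-1)\le\frac12$, it follows that $g'\le2B(a-g)$. Thus $(a-g(r))e^{2B(r-1)}$ is nondecreasing, and it equals $a$ at $r=1$. We conclude that $g(1+\theta)\le2aB\theta$ and $-g(-\theta)\le a(e^{2B(1+\theta)}-1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{Pweak}}

The exchange of two sites used below is in the spirit of Stein's method. Writing a score as a conditional expectation is borrowed from entropic proofs of limit theorems, see e.g.~\cite{KHJ}.

Replace the reference measure $\Pi$ by $\bar\rho\Pi$. This changes $\alpha$ to $3\alpha$ and affects neither $J$ nor $\kappa$. So we may assume that $\frac1n\sum_u\IE q_u=1$ and $e^{-3\alpha}\le q_u\le e^{3\alpha}$. In this proof $C$ stands for $Ke^{K\alpha}$. Define
\[
a_u=q_u(\cdot\mid X)-1\in L^2(\Pi),\qquad w_u=\frac1{q_u(X_u\mid X)} .
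\]
Let $a_{uv}$ be the conditional expectation of $a_u$ given the coordinates outside $\{u,v\}$, so that $a_{uu}=a_u$.

Let $\Phi$ be a bounded symmetric function on $\Sigma^{n-1}$, and write $\Phi_u=\Phi(X_{-u})$. The key identity is
\begin{equation}\label{swap}
\IE[\Phi_u\,a_{uv}w_v]=\IE[\Phi_v\,a_uw_u].
\end{equation}
It is trivial for $u=v$. For $u\ne v$, condition on the coordinates outside $\{u,v\}$. By symmetry, $\Phi_u=\phi(X_v)$ and $\Phi_v=\phi(X_u)$ with the same function $\phi$. The weight $w_v$ turns the conditional law of $X_v$ into $\Pi$, so the left side becomes $a_{uv}\int\phi\,d\Pi$. The weight $w_u$ does the same to $X_u$, and $a_u$ does not depend on $X_u$. So the right side also becomes $a_{uv}\int\phi\,d\Pi$.

Let $\tilde X$ be obtained from $X$ by an independent uniform permutation, and let $U$ be the site put in first position. Let $\mathcal L$ be the $\sigma$-algebra generated by symmetric functions of $X_{-U}$. In the notation of Lemma~\ref{Lherbst}, we have $h-1=\IE[a_U\mid\mathcal L]$. Summing~\eqref{swap} over $u$ and $v$ shows that also
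\[
h-1=\IE[R_U\mid\mathcal L],
\]
where
\[
R_u=a_u\Big(1-\frac1n\sum_vw_v\Big)+\frac1n\sum_v(a_u-a_{uv})w_v+\frac1n\sum_va_vw_v .
\]

We have $\|a_u\|\le C$ and $w_u\le C$. By~\eqref{qlip}, $\|a_u-a_{uv}\|\le CJ_{uv}$, so the middle term has norm at most $C\beta/n$. Next, $\IE w_v=1$ and $\sum_v\IE[a_vw_v]=\sum_v\IE a_v=0$. Moreover $\delta_v(w_v)\le C\alpha$, $\delta_v(a_v)=0$, and $\delta_u(w_v)+\delta_u(a_v)\le CJ_{uv}$ for $u\ne v$. Thus both $\sum_vw_v$ and $\sum_va_vw_v$ have $\Lip$ at most $C(\alpha+\beta)$. By~\eqref{conc},
\[
\|h-1\|_\psi\le\max_u\|R_u\|_\psi\le\tau/\sqrt n,\qquad\tau=C\kappa(\alpha+\beta).
\]
Apply Lemma~\ref{Lherbst} with $3\alpha$ in place of $\alpha$, with $a=1$ and with $1/\theta=3\alpha+2\sqrt B+4B$. Then $2B(1+\theta)\le1/\theta$, so Lemma~\ref{Lholder} gives $\dd(L_n^X,L_n^{\bar\rho})\le1/\theta$. This is the required bound.\qed

\subsection{A pointwise bound for independent variables}

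For Theorem~\ref{T2} we need a comparison without any loss of power. The likelihood ratio is now a permanent, as in~\cite{HNW}. McCullagh~\cite{McC} found the asymptotics of such permanents; we give a direct proof of the uniform bound we use.

\begin{lem}\label{Lperm}
Let $Z_1,\dots,Z_m$ be independent with densities $p_1,\dots,p_m\in\D_\alpha$, and let $\rho=\frac1m\sum_up_u$. Then $\IP[L_m^Z\in A]\le C(\alpha)\,\IP[L_m^\rho\in A]$ for all $A$.
\end{lem}

\begin{proof}
The likelihood ratio at $(y_1,\dots,y_m)$ is $\per N/m!$, where $N_{ui}=p_u(y_i)/\rho(y_i)$. We may assume $m\ge4$. By Sinkhorn's theorem~\cite{Sin}, $N_{ui}=a_ub_iB_{ui}$ with $a_u,b_i>0$, where all rows and columns of $B$ sum to $m$. The columns of $N$ also sum to $m$, so Jensen's inequality gives $\ln b_i+\frac1m\sum_uB_{ui}\ln a_u\le0$. Summing over $i$, we find $\prod a_u\prod b_i\le1$, and so $\per N\le\per B$.

Put $M=e^{4\alpha}$. The ratios $B_{ui}B_{vj}/(B_{uj}B_{vi})$ are those of the matrix $(p_u(y_i))$, so they lie in $[1/M,M]$. Clearing denominators and summing over $v,j$ shows that $B_{ui}\in[1/M,M]$.

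Consider pairs of $(m-k)\times(m-k)$ submatrices of $B$ that differ by the exchange of one row, or of one column. Let $\eps_k$ be the largest logarithm of the ratio of their permanents. Expanding along the exchanged row, such a ratio takes the form $R(1)$, where
\[
R(t)=\frac{\sum_jB_{uj}w_j^t}{\sum_jB_{vj}w_j^t}.
\]
Here $j$ runs over $m-k$ columns, and the $w_j$ are permanents of size $m-k-1$. Columns are treated in the same way. This shows at once that $\eps_k\le2\ln M$.

Let $k\le m/2$. At $t=0$, both sums are at least $m/2M$ and they differ by at most $Mk$, so $|\ln R(0)|\le2M^2k/m$. The derivative of $\ln R$ is the difference of the means of $\ln w_j$ under two probability vectors, whose ratio is at least $M^{-4}$. The oscillation of $\ln w_j$ is at most $\eps_{k+1}$. Hence
\[
\eps_k\le2M^2k/m+(1-M^{-4})\eps_{k+1},
\]
and iteration gives $\eps_1\le C/m$.

Let $B^{ui}$ be $B$ without row $u$ and column $i$. Since $\per B=\sum_iB_{ui}\per B^{ui}$, we obtain $|\per B^{ui}/\per B-1/m|\le C/m^2$. The same holds for the matrix $B_t$ with entries $1+t(B_{ui}-1)$, for $t\in[0,1]$. As $\sum_{u,i}(B_{ui}-1)=0$,
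\[
\frac d{dt}\ln\per B_t=\sum_{u,i}(B_{ui}-1)\Big(\frac{\per B_t^{ui}}{\per B_t}-\frac1m\Big)\le C .
\]
Finally, $\per B_0=m!$.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T3}}\label{S6}

Theorem~\ref{T3}(i) is Proposition~\ref{Pweak} with $\kappa=4/(4-\beta)$.

For part~(ii), put $\ell=\ln\frac{1+\eps}{1-\eps}$. The stationary chain satisfies Assumption~\ref{A1} with $\alpha=2\ell$ and $\beta=4\ell$. Two copies of it can be made to meet at each step with probability at least $1-\eps$, so~\eqref{kappa} holds with $\kappa=1/(1-\eps)$. Proposition~\ref{Pweak} gives the bound for the stationary chain. Changing the initial density multiplies probabilities by a factor in $[e^{-\ell},e^\ell]$, which adds at most $\ell$ to the distance.

We turn to Theorem~\ref{T1}. Its last assertion follows from the first by the conditioning principle. If $\beta\le2$, we take $\mu^z=\mu$ and $\rho^z=\bar\rho$, and use Theorem~\ref{T3}(i). So let $\beta>2$.

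Following Lov\'asz~\cite{Lov}, split $V$ into $\lceil\beta/2\rceil$ classes so as to minimize the total weight $J_{uv}$ of pairs lying in the same class. Moving a single site cannot lower this total. Hence
\begin{equation}\label{part}
\sum_{v\in V_j}J_{uv}\le2\qquad\text{for each class $V_j$ and each $u\in V_j$}.
\end{equation}
Discard the empty classes and order the others so that $|V_1|\le\dots\le|V_r|$. Note that $r\le\beta$. Let $\mu^z$ be as in Section~\ref{Ssweep}.

For $x\in\Sigma^n$, let $\mu_j^x$ be the marginal of $(\K_{V_j}\cdots\K_{V_r})(x,\cdot)$ on $V_j\cup\dots\cup V_r$, and let $m_j$ be the size of this set. Let $G_j(x)$ be the sum of the one-site densities of $\mu_j^x$, and put $\rho_j^x=G_j(x)/m_j$. With $G_{r+1}=0$, we have
\begin{equation}\label{rec}
G_j=\K_{V_j}\Big(\sum_{u\in V_j}q_u+G_{j+1}\Big).
\end{equation}
In particular $\rho_j^x\in\D_\alpha$. By~\eqref{qlip}, \eqref{part} and Lemma~\ref{Ldob},
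\[
\Lip G_j\le(1+\beta/2)(e^\alpha\beta+\Lip G_{j+1}),
\]
so $\Lip G_j\le\Lambda:=e^\alpha(1+\beta)^{\beta+2}$ for all $j$.

Let $d_j$ be the supremum over $x$ of the distance $\dd$ between the local times of $\mu_j^x$ and those of $m_j$ i.i.d.\ points with density $\rho_j^x$. The measure $\mu_r^x$ satisfies Assumption~\ref{A1} with parameters $(\alpha,2)$. So Theorem~\ref{T3}(i) gives $d_r\le Ke^{K\alpha}$.

Now fix $j<r$ and $x$. Let $W$ have law $\K_{V_j}(x,\cdot)$, and put $m=m_{j+1}$. A sample from $\mu_j^x$ consists of $(W_u)_{u\in V_j}$ together with $m$ points of conditional law $\mu_{j+1}^W$. We modify it in three steps.

First, replace these $m$ points by conditionally i.i.d.\ points with density $\rho_{j+1}^W$. By the conditioning principle, the law of the local times moves by at most $d_{j+1}$.

Second, replace $\rho_{j+1}^W$ by its mean $\bar\rho$. The law of $(W_u)_{u\in V_j}$ satisfies Assumption~\ref{A1} with parameters $(\alpha,2)$, so~\eqref{conc} holds for it with $\kappa=2$. Since $|V_j|\le m$,
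\[
\|\rho_{j+1}^W-\bar\rho\|_\psi\le2\sqrt{6|V_j|}\,\Lambda/m\le5\Lambda/\sqrt m .
\]
By Lemma~\ref{Lfreeze}, this step costs at most $1+25e^{7\alpha}\Lambda^2$.

Third, the $m$ points are now i.i.d.\ and independent of $W$. The whole sample therefore satisfies Assumption~\ref{A1} with parameters $(2\alpha,2)$, and by~\eqref{rec} its average one-site density is $\rho_j^x$. By Theorem~\ref{T3}(i), replacing it by an i.i.d.\ sample costs at most $Ke^{K\alpha}$.

The triangle inequality gives $d_j\le d_{j+1}+Ke^{K\alpha}\Lambda^2$. Hence $d_1\le K\beta e^{K\alpha}\Lambda^2$, which proves Theorem~\ref{T1} with $\rho^z=\rho_1^z$.\qed

\section{Proof of Theorem~\ref{T2}}\label{S7}

Join $u$ and $v$ by an edge when $J_{uv}\ne0$, and split $V$ into $r\le\Delta+1$ nonempty independent sets $V_1,\dots,V_r$. By Section~\ref{Ssweep}, it suffices to prove the inequality when $X$ has law $\mu^z$, for a fixed $z$.

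In round $j$ of the sweep, the variables $X_u$, $u\in V_j$, are drawn independently. Their densities $p_u\in\D_\alpha$ depend only on the current values at the neighbours of $u$. Generate these draws from independent uniform variables attached to the sites. Then $p_u$ is a function of the uniform variables within graph distance $\Delta$ of $u$. Colour the sites with $D=D(\Delta)$ colours so that sites of equal colour are more than $2\Delta$ apart. Within each colour, the $p_u$ are independent.

Condition on the values in $V_1,\dots,V_{r-1}$. By Lemma~\ref{Lperm}, at the cost of a constant factor we may replace the values in $V_r$ by conditionally i.i.d.\ points with density $|V_r|^{-1}\sum_{u\in V_r}p_u$. By Lemma~\ref{Lfreeze2}, at the cost of a constant factor and the exponent $\theta^{1/(\Delta+1)}$, we may then replace these by a mixture of i.i.d.\ samples independent of everything else. Condition on this new sample and treat $V_{r-1}$ in the same way, and so on down to $V_1$. We obtain
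\[
\IP[L_n^X\in A]\le C\,\IP[L_n^Z\in A]^\theta,
\]
where the law of $Z$ is a mixture of products of densities from $\D_\alpha$. One more application of Lemma~\ref{Lperm} proves the inequality of the theorem.

It remains to rule out $\theta=1$. Let $d\equiv1\pmod4$ be prime, let $\Pi$ be uniform on $\mathbb Z/d\mathbb Z$, and let $\chi$ be the Legendre symbol. Let $X$ consist of $n/2$ independent pairs with density $1+\frac12\chi(x-y)$. Then we can take $\alpha=\ln3$ and $\Delta=1$. By the formula for Gauss sums, the kernel $\frac12\chi(x-y)$ acts on centred functions with eigenvalues $\pm\lambda$, where $\lambda=1/(2\sqrt d)$. Both eigenspaces $E_\pm$ have dimension $(d-1)/2$.

View $(L_n-n\Pi)/\sqrt n$ as a linear functional on centred functions. Let $A_n$ be the event that its restrictions to $E_-$ and $E_+$ have norms at most $\eta$ and $1/\eta$, respectively. For $X$, this functional converges to a centred Gaussian with covariance $1\pm\lambda$ on $E_\pm$. For i.i.d.\ samples with arbitrary densities $\rho_n$, along a subsequence it either escapes to infinity or converges to a shifted standard Gaussian. Letting $\eta\to0$ and comparing the Gaussian densities on $E_-$ at their maxima, we get
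\[
\liminf_{\eta\to0}\ \liminf_{n\to\infty}\ \frac{\IP[L_n^X\in A_n]}{\sup_\rho\IP[L_n^\rho\in A_n]}\ge(1-\lambda)^{-(d-1)/4}.
\]
The right side tends to infinity with $d$.\qed

\section{Proof of Theorem~\ref{T4}}\label{S8}

In~\cite{BGP}, one-step regenerations provide a reserve of i.i.d.\ points, which is used to level the soft local time. We follow this plan, but first have to create the reserve by an exchange argument.

Constants depend only on $M$ and $\gamma$. At the cost of a factor $M$, we assume that the chain is stationary. Its $k$-step density satisfies $|p_k-1|\le M(1-\gamma)^{k-2}$ for $k\ge2$. Let $(\omega_u)$ be independent fair coins. By~\eqref{azuma}, any Hilbert-valued sum $F=\sum_u\phi_u(X_{u-1},X_u,X_{u+1},\omega_u)$ with $\|\phi_u\|\le C$ satisfies
\begin{equation}\label{mc}
\|F-\IE F\|_\psi\le C\sqrt n .
\end{equation}

\subsection{Free sites}

Put $t_0=\gamma^2/2$. Call an even $u<n$ \emph{free} if $\omega_u=1$ and $p_2(X_{u-1},X_{u+1})\ge t_0$. Let $\I$ be the set of free sites and $m=|\I|$. Each even $u<n$ is free with probability at least $(1-t_0)/2\ge1/4$, so~\eqref{mc} gives
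\begin{equation}\label{many}
\IP[m<n/16]\le Ce^{-cn}.
\end{equation}
Given that $u$ is free, $X_u$ has law $\pi=\bar\rho\Pi$, where $\bar\rho=g/\int g\,d\Pi$ and
\[
g(y)=\iint p(x,y)p(y,z)\ind_{\{p_2(x,z)\ge t_0\}}\Pi(dx)\Pi(dz)\le1 .
\]
From $p_2\le M\ind_{\{p_2\ge t_0\}}+t_0$ and reversibility, we get
\[
1\le\|p_2(y,\cdot)\|^2=p_4(y,y)\le Mg(y)+t_0 .
\]
Since $\frac12\le\int g\,d\Pi\le1$, it follows that $1/(2M)\le\bar\rho\le2$.

Let $\G$ be generated by $\I$ and $(X_u)_{u\notin\I}$. Given $\G$, the free values are independent. Their densities with respect to $\pi$ are
\[
q_u(y)=\frac{p(X_{u-1},y)\,p(y,X_{u+1})}{p_2(X_{u-1},X_{u+1})\,\bar\rho(y)}\le C .
\]
Let $L'$ be the local times obtained when the free values are replaced by i.i.d.\ points with law $\pi$.

\begin{lem}\label{Lfree}
For all $A$, we have $\IP[L_n^X\in A]\le Ce^{-cn}+C\,\IP[L'\in A]^c$.
\end{lem}

\begin{proof}
In this proof we work in $L^2(\pi)$. Define the operator $T=\IE[q_u\otimes q_u\mid u\text{ free}]$, which does not depend on $u$ and satisfies $T1=1$. We first show that it has a spectral gap.

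For bounded $\phi$, put $v(x,z)=\Var(\phi(X_2)\mid X_1=x,X_3=z)$. By the symmetry of $p$ and the inequality $p_2^2\ge2\gamma p_2-\gamma^2$,
\[
\iint p_2^2\,v\,d\Pi^{\otimes2}=\frac12\iint(\phi(y)-\phi(y'))^2p_2(y,y')^2\,\Pi(dy)\Pi(dy')\ge\gamma^2\Var_\Pi\phi .
\]
Also $p_2^2\le Mp_2\ind_{\{p_2\ge t_0\}}+t_0p_2$ and $\iint p_2v\,d\Pi^{\otimes2}\le\Var_\Pi\phi$. Using $g\le1$, we conclude that
\begin{equation}\label{gap}
\langle\phi,(I-T)\phi\rangle=\frac{\iint p_2\,v\,\ind_{\{p_2\ge t_0\}}d\Pi^{\otimes2}}{\int g\,d\Pi}\ge\frac{t_0}M\,\frac{\Var_\Pi\phi}{\int g\,d\Pi}\ge\frac{t_0}M\Var_\pi\phi .
\end{equation}
Next, by~\eqref{mc}, the $\G$-measurable variable
\[
\Lambda=\Big\|\sum_{v\in\I}(q_v-1)\Big\|+\Big\|\sum_{v\in\I}(q_v\otimes q_v-T)\Big\|_{\rm HS}
\]
satisfies $\|\Lambda\|_\psi\le C\sqrt n$, where HS denotes the Hilbert--Schmidt norm.

Condition on $\G$, with $m\ge n/16$, and write $\IE_\G$ for the conditional expectation. Let $f$ be the density of the shuffled free values with respect to $\pi^{\otimes m}$. Define $U$, $\mathcal L$, $h$ and $\Phi_u$ for this sample as in the proof of Proposition~\ref{Pweak}, so that $h=\IE_\G[q_U\mid\mathcal L]$. For $u\ne v$ in $\I$, the quantity
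\[
\IE_\G[\Phi_u\,q_u(X_v)]=\IE_\G\int\Phi(X_{\I\setminus\{u,v\}},y)\,q_u(y)q_v(y)\,\pi(dy)
\]
is symmetric in $u$ and $v$. Multiplying it by $q_u-q_v$ and summing, we find
\[
\IE_\G[R_U\mid\mathcal L]=0,\qquad\text{where }R_u=\sum_{v\in\I}q_u(X_v)(q_u-q_v).
\]
Therefore $m(I-T)(h-1)=\IE_\G[m(I-T)q_U-R_U\mid\mathcal L]$.

The mean $\IE_\G R_u=\sum_v\langle q_u,q_v\rangle(q_u-q_v)$ is within $C\Lambda$ of $m(I-T)q_u$. By~\eqref{azuma}, $R_u-\IE_\G R_u$ has conditional $\psi$-norm at most $C\sqrt m$. Since $h-1$ is centred, \eqref{gap} now gives a constant $\tau$ such that
\[
\IE_\G\exp\big(m\|h-1\|^2/\tau^2\big)\le\exp(1+\Lambda^2/m).
\]
By the first part of Lemma~\ref{Lherbst}, $\int f^{1+\theta}d\pi^{\otimes m}\le\exp(C\theta(1+\Lambda^2/n))$ for all $\theta\le c$. For a small enough constant $\theta$, the right side has bounded expectation. H\"older's inequality and~\eqref{many} finish the proof.
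\end{proof}

\subsection{Levelling the soft local time}

\begin{lem}\label{Lslt}
For all $A$, we have $\IP[L'\in A]\le Ce^{-cn}+C\,\IP[L_n^1\in A]^c$.
\end{lem}

\begin{proof}
Reveal the non-free values $W_1,\dots,W_N$, where $N=n-m$, from left to right. On reaching an even $u<n$, first reveal whether it is free. If it is, reveal $X_{u+1}$ only; otherwise reveal $X_u$ and then $X_{u+1}$. Let $r_k$ be the conditional density of $W_k$ given what was revealed before it. Then $r_k\le2M$. Indeed, in the free case we condition the two-step density on an event of probability at least $\frac12$, and in the other case we reweight the next two steps by a factor in $[\frac12,1]$.

The random function $S=\sum_{k\le N}r_k+m\bar\rho-n$ has mean zero, because the means of its first two terms are the intensities of the non-free and of the free values. It is a sum of local terms, so~\eqref{mc} applies to it, both in $L^2(\Pi)$ and at almost every fixed point.

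Now generate the $W_k$ by soft local times~\cite[Section~4]{PT}. Take a Poisson process on $\Sigma\times\mathbb R_+$ with intensity $\Pi\otimes dt$, and let $G_0=0$. At step $k$, put $G_k=G_{k-1}+\xi_kr_k$, where $\xi_k$ is the smallest number for which the graph of $G_k$ meets a new point. Let $W_k$ be the first coordinate of that point. Freeness is decided by auxiliary randomness. By~\cite[Proposition~4.1]{PT}, given the past, $\xi_k$ and $W_k$ are independent with laws $\mathrm{Exp}(1)$ and $r_k\Pi$, and the unused points form a Poisson process above the graph of $G_k$. Write $G=G_N$.

Let $\sigma$ be the height of the $(m+1)$-th lowest unused point, and put $\zeta=\int(\sigma-G)_+d\Pi$. Given the past, $\zeta$ is distributed as a sum of $m+1$ independent $\mathrm{Exp}(1)$ variables. Given $\sigma$ as well, the first coordinates $y_1,\dots,y_m$ of the $m$ lowest unused points, in random order, are i.i.d.\ with density $\Psi=(\sigma-G)_+/\zeta$. Let $L''$ be the local times of $W_1,\dots,W_N,y_1,\dots,y_m$. Define
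\[
\Xi=G+\zeta\bar\rho-n=S+\sum_{k\le N}(\xi_k-1)r_k+(\zeta-m-1)\bar\rho+\bar\rho .
\]
We use Bernstein's inequality in Hilbert space~\cite{PSa}: if $Z_1,\dots,Z_l$ are independent and centred, with $\IE\|Z_i\|^j\le j!\,a^j/2$ for all $j\ge2$, then $\IP[\|\sum Z_i\|\ge t]\le2\exp(-t^2/(2la^2+2at))$. Apply it to the exponential variables, conditionally on $\G$. Together with~\eqref{mc}, this gives, for $0\le t\le n$ and almost every $y$,
\begin{equation}\label{xi}
\IP[\|\Xi\|>t]+\IP[|\Xi(y)|>t]\le Ce^{-ct^2/n}.
\end{equation}

Put $b=1/(256M)$ and $\mathsf B=\{y:|\Xi(y)|>bn\}$, so that $\IE\,\Pi(\mathsf B)\le Ce^{-cn}$. Let $\mathsf E$ be the event that
\[
\zeta\ge n/32,\qquad\|\Xi\|\le bn,\qquad G_k(W_k)\le n-2bn\ \text{ for all }k\le N .
\]
The first condition fails with probability at most $Ce^{-cn}$ by~\eqref{many}, and so does the second by~\eqref{xi}. The first condition implies $\zeta\bar\rho\ge4bn$, and hence $G\le n-3bn$ outside $\mathsf B$. Since $r_k\le2M$ and $G_k\le G$,
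\[
\IP[k\le N,\ G_k(W_k)>n-2bn]\le2M\int\IP[G(y)>n-2bn]\,\Pi(dy)\le Ce^{-cn}.
\]
Thus $\IP[\mathsf E^c]\le Ce^{-cn}$.

Suppose that $\mathsf E$ occurs. We have $\zeta\Psi=(\zeta\bar\rho-\Xi+\sigma-n)_+$. Integrating this, we get
\[
\sigma-n-\|\Xi\|\le0\le\max(\sigma-n,-4bn)+\|\Xi\|,
\]
so $|\sigma-n|\le\|\Xi\|\le bn$. This has two consequences. First, all used points lie below height $\sigma$. So $L''$ equals the local times of the $n$ lowest Poisson points, and
\begin{equation}\label{iid}
\IP[\mathsf E,\ L''\in A]\le\IP[L_n^1\in A].
\end{equation}
Second, $|\Psi-\bar\rho|\le(|\Xi|+\|\Xi\|)/\zeta$. This is at most $\bar\rho/2$ outside $\mathsf B$, and at most $C\,\Xi^2/n^2$ on $\mathsf B$. Put $\ell=\ind_{\mathsf B^c}\bar\rho/\Psi$. For $\theta\in(0,1)$, the inequality $\ell^\theta\le1+\theta(\ell-1)$ gives
\[
\int\ell^{1+\theta}\Psi\,d\Pi\le1+\theta\int_{\mathsf B^c}\frac{(\bar\rho-\Psi)^2}\Psi\,d\Pi+\theta\int_{\mathsf B}(\Psi-\bar\rho)\,d\Pi\le1+C\theta\frac{\|\Xi\|^2}{n^2}.
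\]
By~\eqref{xi}, for a small enough constant $\theta$,
\begin{equation}\label{last}
\IE\Big[\ind_{\mathsf E}\prod_{i\le m}\ell(y_i)^{1+\theta}\Big]\le\IE\big[\ind_{\mathsf E}\,e^{C\theta\|\Xi\|^2/n}\big]\le C .
\end{equation}

Finally, $L'$ differs from $L''$ only in that its last $m$ points have density $\bar\rho$ in place of $\Psi$. Therefore
\[
\IP[L'\in A]\le\IP[\mathsf E^c]+2n\,\IE\,\Pi(\mathsf B)+\IE\Big[\ind_{\mathsf E}\ind_{\{L''\in A\}}\prod_{i\le m}\ell(y_i)\Big].
\]
The lemma follows from H\"older's inequality, \eqref{iid} and~\eqref{last}.
\end{proof}

Write $Q=\IP[L_n^1\in A]$. Lemmas~\ref{Lfree} and~\ref{Lslt} give $\IP[L_n^X\in A]\le Ce^{-cn}+CQ^c$. Since $p\le M$, we also have $\IP[L_n^X\in A]\le M^nQ$. With $s=c/(c+\ln M)$,
\[
\min(e^{-cn},M^nQ)\le e^{-cn(1-s)}(M^nQ)^s=Q^s,
\]
so the additive term can be removed. This proves the inequality of Theorem~\ref{T4}. For the last assertion, note that $\IP[L_n^X\in A]\ge\frac12$ forces $Q\ge(2C)^{-1/c}$.\qed

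\end{document}
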